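# Sampling Few Paths: Near-Optimal Bounds for Sparse Semi-Oblivious Routing

Claude

*Autonomous unpublished manuscript*

## Abstract

Zuzic, Haeupler and Roeyskoe [PODC 2023] showed that a few paths per vertex pair, fixed in advance, can route every $\{0,1\}$-demand with nearly optimal congestion. They obtain competitive ratio $O(\log^3 n/\log\log n)$ with $O(\log n/\log\log n)$ paths. For a smaller number $\alpha$ of paths, they place the best ratio between roughly $n^{1/(2\alpha)}$ and $n^{O(1/\alpha)}$.

In this paper we determine the tradeoff. For every $\alpha\le n$, the best ratio lies between $\Omega(F/\log^2F)$ and $O(F)$, where $F=n^{2/(\alpha+1)}\ln n$. In particular, $O(\log n)$ sampled paths per pair give ratio $O(\log n)$, and each of these two bounds is optimal, given the other, up to a factor $O(\log\log\log n)$. The same ratio is achieved when requests arrive online, and in that setting it is optimal up to a constant.

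We also prove a sampling theorem for general packing problems. It implies that $\mathrm{cut}(s,t)+O(\log n)$ paths per pair are $O(\log n)$-competitive on arbitrary demands. The previous ratio was $O(\log^4n/\log\log n)$.

## 1 Introduction

In this paper we study *semi-oblivious routing*, in which each pair of vertices receives a short list of paths before the traffic is known. Once the traffic is revealed, it may be distributed over the listed paths in any way. The model is used in traffic engineering, where installing a path is slow and changing a sending rate is fast [9].

An instance is a connected undirected graph $G=(V,E)$ with $n$ vertices and $m\le n^{O(1)}$ edges. Parallel edges represent capacities. A *demand* $d$ assigns a nonnegative amount to each ordered pair of distinct vertices, and it is a *$\{0,1\}$-demand* if all amounts are $0$ or $1$. The *congestion* of a routing is the largest load of an edge. A *path system* $\mathcal P$ lists simple $s$–$t$ paths for every pair $(s,t)$. It is *$\alpha$-sparse* if no list has more than $\alpha$ paths. It is *$\rho$-competitive* on a class of demands if each of them can be routed on $\mathcal P$ with congestion at most $\rho$ times its optimum in $G$.

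Räcke [14] shows that every graph has an $O(\log n)$-competitive *oblivious routing*, that is, a fixed distribution over paths for each pair. These distributions may have large support, and a single path per pair can force a polynomial ratio [4, 8]. Hajiaghayi, Kleinberg and Leighton [7] prove that polynomially many paths per pair cannot give a ratio $o(\log n/\log\log n)$, even in grids and series-parallel graphs.

Later, Kumar et al. [9] observed that sampling a few paths from an oblivious routing works well in practice. Zuzic, Haeupler and Roeyskoe [17] give the first analysis of this method. On $\{0,1\}$-demands they prove ratio $O(\log^3n/\log\log n)$ with $O(\log n/\log\log n)$ paths. For $\alpha=o(\log n/\log\log n)$ they prove an upper bound of $n^{O(1/\alpha)}$ and a lower bound of $n^{(1/2-\epsilon)/\alpha}$. For arbitrary integral demands they prove ratio $O(\log^4n/\log\log n)$ with $\mathrm{cut}(s,t)+O(\log n/\log\log n)$ paths, where $\mathrm{cut}(s,t)$ is the size of a minimum $s$–$t$ cut. Haeupler et al. [6] use such path systems to build deterministic routing tables.

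To our knowledge, these are the best known bounds. They leave two questions open: what is the exponent for small $\alpha$, and can a sparse system match the ratio $O(\log n)$ of oblivious routing?

We write $opt(d)$ and $opt_{\mathbb Z}(d)$ for the optimal fractional and integral congestion, and $cong(R,d)$ for the congestion of an oblivious routing $R$. An *$\alpha$-sample* of $R$ draws $\alpha$ independent paths from $R$ for each pair. We denote by $\rho(n,\alpha)$ the least $\rho$ such that every $n$-vertex graph has an $\alpha$-sparse system that routes every $\{0,1\}$-demand $d$ integrally with congestion at most $\rho\cdot opt_{\mathbb Z}(d)$. High probability means probability $1-n^{-c}$ for any fixed $c$. Throughout, $n$ is sufficiently large, and $f$ denotes an edge.

### 1.1 Our Results

Our first result determines $\rho(n,\alpha)$ up to a factor that is polylogarithmic in the ratio itself.

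**Theorem 1.1.** *Let $1\le\alpha\le n$ and $F=n^{2/(\alpha+1)}\ln n$. Then*
$$\Omega(F/\log^2F)\le\rho(n,\alpha)\le O(F).$$
*An $\alpha$-sample of Räcke's routing attains the upper bound with high probability.*

Thus the exponent for fixed $\alpha$ is exactly $2/(\alpha+1)$, and $\lceil\log_2 n\rceil$ paths give ratio $O(\log n)$. With $C\log n/\log\log n$ paths the ratio is $(\log n)^{1+O(1/C)}$.

The paths can even be chosen *online*. Here the pairs of a $\{0,1\}$-demand arrive one at a time, and each must be routed irrevocably. The adversary may know the path system.

**Theorem 1.2.** *With high probability, an $\alpha$-sample of Räcke's routing admits a deterministic online algorithm that routes each request on one listed path and is $O\big(F\cdot(\log n)^{3/(\alpha+1)}\big)$-competitive on all $\{0,1\}$-demands. For $\alpha=\lceil\log_2n\rceil$ the ratio is $O(\log n)$.*

Next, we consider general packing problems. There are $N$ *items* and a set $E$ of $m$ resources. Item $i$ has a distribution on $\{0,1\}^E$ with mean $r_i$. We draw $\alpha$ samples $v_{i,1},\dots,v_{i,\alpha}$ from it, all independently, and denote their convex hull by $C_i$. In routing, the items are pairs and the samples are incidence vectors of paths. Inequalities between vectors are coordinatewise, and a scalar in such an inequality is added to every coordinate.

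**Theorem 1.3.** *Let $\epsilon,\delta\in(0,1]$ and $\alpha\ge16\epsilon^{-1}\ln(3N/\delta)$. With probability at least $1-\delta$, for every $d\in[0,1]^N$ there are $w_i\in C_i$ with*
$$\sum_i d_iw_i\le(1+\epsilon)\sum_i d_ir_i+\frac{32(1+\ln m)}{\epsilon\alpha}.$$

Up to constants, this is what a Chernoff bound gives for one fixed $d$. The theorem gives it for all $d$ at once, and it has the following applications.

**Theorem 1.4.** *Each of the following holds with high probability.*

1. *Sampling $\mathrm{cut}(s,t)+O(\log n)$ paths per pair from Räcke's routing is $O(\log n)$-competitive, fractionally on all demands and integrally on all integral demands.*
2. *For any oblivious routing $R$ and $\epsilon\in(0,1]$, sampling $O(\epsilon^{-2}\,\mathrm{cut}(s,t)\log n)$ paths per pair allows every demand $d$ to be routed fractionally with congestion at most $(1+\epsilon)\,cong(R,d)$.*
3. *In the hypercube, $O(\log n)$ sampled paths per pair route every permutation fractionally with congestion $O(1)$.*

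Finally, we prove the lower bounds. They hold in simple graphs, and even if requests may be split among their paths.

**Theorem 1.5.** *Let $1\le\alpha\le n$ and $y=n^{2/(\alpha+1)}$.*

1. *$\rho(n,\alpha)=\Omega(y)$.*
2. *$\rho(n,\alpha)=\Omega(\log n/\log\log(16\alpha))$.*
3. *If $y\ge e^6$, then $\rho(n,\alpha)=\Omega(\alpha y/\log(\alpha y))$.*
4. *Every online algorithm has ratio $\Omega(\log n)$ on $\{0,1\}$-demands, even if it may use all paths.*

*Consequently, $O(\log n)$ paths force ratio $\Omega(\log n/\log\log\log n)$, and ratio $O(\log n)$ requires $\Omega(\log n/\log\log\log n)$ paths.*

The fourth part is known in substance [3, 10]. We include its short proof because it shows that the ratio $O(\log n)$ in Theorem 1.2 is optimal. Offline, we do not close the remaining factor of at most $O(\log^2F)$. We also make no claim about the running time of the online algorithm, which solves convex programs in $\alpha$ variables.

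Several ingredients come from earlier work. The plan of serving half of any set of requests, with failure probability small enough for a union bound over all sets, is from [17]. Exponential edge weights are standard in online routing [1]. We replace a weight function by a short sample from it, as in Maurey's empirical method [13], and pay for the sample with the change of measure used in PAC-Bayesian bounds [11]. Passing rejected requests to a fresh copy of an algorithm is familiar from online matching [12]. The main new step is Lemma 2.5, which lets a single weight function serve all items. This avoids the logarithmic losses caused by repeated halving.

## 2 Semi-Oblivious Routing

In this section we prove Theorem 1.2 and the upper bound of Theorem 1.1. We state the lemmas for general items, since Section 3 uses them again. We start with a known fact and two standard tools.

**Fact 2.1** ([14])**.** *Every graph has an oblivious routing $R$ with $cong(R,d)\le O(\log n)\,opt(d)$ for all demands $d$.*

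Let $\Delta$ be the set of probability distributions on $E$, and let $\Lambda=\ln(2Nm/\delta)$. Given $K>1$, the *excess* of item $i$ at $\ell\in\Delta$ is
$$g_i(\ell)=\max\Big\{0,\ \min_a\langle\ell,v_{i,a}\rangle-K\langle\ell,r_i\rangle\Big\}\in[0,1].$$

**Lemma 2.2.** *Suppose $\sum_ig_i(\ell)\le B$ for all $\ell\in\Delta$. Then for every $d\in[0,1]^N$ there are $w_i\in C_i$ with $\sum_id_iw_i\le K\sum_id_ir_i+B$.*

*Proof.* By the minimax theorem,
$$\min_{w_i\in C_i}\max_{\ell\in\Delta}\sum_id_i\langle\ell,w_i-Kr_i\rangle=\max_{\ell\in\Delta}\sum_id_i\Big(\min_a\langle\ell,v_{i,a}\rangle-K\langle\ell,r_i\rangle\Big)\le B.\qquad\square$$

The next lemma is Raghavan's method of pessimistic estimators [15].

**Lemma 2.3.** *Suppose vectors $w_1,w_2,\dots$ arrive online, each given as a convex combination of vectors in $\{0,1\}^E$. We can deterministically pick one vector $u_i$ from each combination so that $\sum_iu_i\le2\sum_iw_i+\ln m$ at all times.*

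*Proof.* Let $\Psi=\sum_f\exp\big(\sum_i(u_i(f)-2w_i(f))\big)$, which is initially $m$. If $u_i$ is drawn according to its combination, then $\mathrm E[\exp(u_i(f))]=1+(e-1)w_i(f)\le\exp(2w_i(f))$. Hence some choice does not increase $\Psi$. Keeping $\Psi\le m$ gives the bound. $\square$

Our main tool is the following procedure, with parameters $K>1$, $\beta>0$ and $\eta\in(0,1]$.

> **Algorithm 1: The Filter**
>
> **Input:** A sequence of distinct items.
>
> **Output:** For each item $i$, a rejection or a vector $w_i\in C_i$.
>
> 1. Let $\mu$ be the uniform distribution on $E$.
> 2. For each arriving item $i$:
>    - Let $w_i$ minimize $Z(w)=\sum_f\mu(f)\exp\big(\beta(w(f)-Kr_i(f))\big)$ over $w\in C_i$.
>    - If $Z(w_i)>\exp(\beta\eta)$, reject $i$ and leave $\mu$ unchanged.
>    - Otherwise accept $i$, output $w_i$, and set $\mu(f)\leftarrow\mu(f)\exp\big(\beta(w_i(f)-Kr_i(f))\big)/Z(w_i)$ for all $f$.

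The distribution $\mu$ always has full support, so $Z$ is strictly convex and $w_i$ is unique. We call item $i$ *$\mu$-bad* if it would be rejected in state $\mu$. This depends only on $\mu$ and the samples of $i$.

**Lemma 2.4.** *If Algorithm 1 accepts the set $S$ of items, then $\sum_{i\in S}(w_i-Kr_i)\le(\ln m)/\beta+|S|\eta$.*

*Proof.* For every $f$, the final state satisfies
$$1\ge\mu(f)\ge\frac1m\exp\Big(\beta\sum_{i\in S}\big(w_i(f)-Kr_i(f)\big)-|S|\beta\eta\Big).\qquad\square$$

The following lemma shows that rejection in a fixed state is exponentially unlikely in $\alpha$. Its bounds do not depend on $m$.

**Lemma 2.5.** *Fix an item and a distribution $\mu$ of full support. The item is $\mu$-bad with probability at most*

1. *$\log_2(4/\eta)\cdot K^{-\alpha}\exp(2K\beta)$, and*
2. *$\log_2(4/\eta)\cdot(3/K)^{\alpha}\exp(4\beta\ln K)$, provided $K\ge3$.*

*Proof.* We omit the index of the item. For the first part set $(A,\tau,c)=(K,1,1)$. For the second part set $(A,\tau,c)=(2\ln K,1/K,3)$. In both cases $A\ge K\tau\ge1$.

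We first claim that a binomial variable $X$ with mean $\lambda\ge A$ satisfies
$$\mathrm E[\ln(X+\tau)]\ge\ln(\lambda/c).\tag{1}$$
By Jensen's inequality it suffices to show $\mathrm E[1/(X+\tau)]\le c/\lambda$. For $X\sim\mathrm{Bin}(k,q)$ we have
$$\mathrm E\Big[\frac1{X+1}\Big]=\frac{1-(1-q)^{k+1}}{(k+1)q}\le\frac1\lambda,$$
which settles the first case. In the second case, treating $X=0$ separately gives
$$\mathrm E\Big[\frac1{X+\tau}\Big]\le Ke^{-\lambda}+\frac2\lambda\le e^{-\lambda/2}+\frac2\lambda\le\frac3\lambda.$$

For a tuple $x=(f_1,\dots,f_k)\in E^k$ and a vector $v$, write $x(v)=\sum_jv(f_j)$. Define
$$W(x)=\prod_{a=1}^{\alpha}\frac{x(v_a)+\tau}{x(r)+\tau},\qquad W_k=\mathrm E_{x\sim\mu^k}[W(x)].$$
The samples are independent with mean $r$, so $W_k$ has expectation $1$ over the samples. We show that if the item is $\mu$-bad, then one of a few $W_k$ is large.

Suppose the item is $\mu$-bad, and let $w$ be the minimizer. Put
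$$\ell(f)=\frac{\mu(f)\exp\big(\beta(w(f)-Kr(f))\big)}{Z(w)},\qquad\gamma=\langle\ell,w-Kr\rangle\le1.$$
The gradient of $Z$ at $w$ is a positive multiple of $\ell$. Hence optimality of $w$ gives, for every $a$,
$$\langle\ell,v_a\rangle\ge\langle\ell,w\rangle=K\langle\ell,r\rangle+\gamma.\tag{2}$$
The relative entropy of $\ell$ with respect to $\mu$ is $\mathrm{KL}(\ell\|\mu)=\beta\gamma-\ln Z(w)$. It is nonnegative, and $\ln Z(w)>\beta\eta$. Therefore $\gamma>\eta$ and $\mathrm{KL}(\ell\|\mu)\le\beta\gamma$.

Let $k$ be the least power of two with $k\gamma\ge A$. Then $k\gamma<2A$, so $k\in[A,2A/\eta)$ and $k\,\mathrm{KL}(\ell\|\mu)\le2A\beta$. Now draw $x\sim\ell^k$. Each $x(v_a)$ is binomial, and by (2) its mean is at least
$$Kk\langle\ell,r\rangle+A\ge K\big(k\langle\ell,r\rangle+\tau\big).$$
Jensen's inequality gives $\mathrm E[\ln(x(r)+\tau)]\le\ln(k\langle\ell,r\rangle+\tau)$. Together with (1), this yields $\mathrm E_{x\sim\ell^k}[\ln W(x)]\ge\alpha\ln(K/c)$. Changing measure and using Jensen's inequality again,
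$$\ln W_k=\ln\mathrm E_{x\sim\ell^k}\Big[W(x)\frac{\mu^k(x)}{\ell^k(x)}\Big]\ge\mathrm E_{x\sim\ell^k}[\ln W(x)]-k\,\mathrm{KL}(\ell\|\mu)\ge\alpha\ln(K/c)-2A\beta.$$

The definition of $W_k$ does not involve $\ell$. By Markov's inequality, for each fixed $k$ the last bound holds with probability at most $(c/K)^\alpha\exp(2A\beta)$. The interval $[A,2A/\eta)$ contains at most $\log_2(4/\eta)$ powers of two, and a union bound over them finishes the proof. $\square$

The state of the filter is determined by the items it has accepted. This allows a union bound over all inputs, grouped by the number of accepted items.

**Lemma 2.6.** *Suppose that for every fixed $\mu$ of full support, each item is $\mu$-bad with probability at most $p$. Let $Q$ be a positive integer with $(eNp/Q)^Q\le\delta/(2N)$. Then, with probability at least $1-\delta$, the following holds for every sequence of distinct items: if Algorithm 1 accepts $h$ of them, it rejects at most $Q(h+1)-1$.*

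*Proof.* Fix a sequence $\sigma$ of $h$ distinct items, and condition on their samples. Let $\mu_0,\dots,\mu_h$ be the states obtained by applying the update to the items of $\sigma$ in order, ignoring the rejection test. An item outside $\sigma$ is bad for at least one of these states with probability at most $(h+1)p$, independently of the other items. So the probability that at least $u=Q(h+1)$ items outside $\sigma$ have this property is at most
$$\binom Nu\big((h+1)p\big)^u\le\Big(\frac{eNp}Q\Big)^{Q(h+1)}\le\Big(\frac\delta{2N}\Big)^{h+1}.$$
There are at most $N^h$ sequences of length $h$. Summing over all $h\ge0$ gives a total of at most $\delta$. Finally, in a run whose accepted subsequence is $\sigma$, every rejected item lies outside $\sigma$ and is bad for one of $\mu_0,\dots,\mu_h$. $\square$

For the rest of this section the items are the $N=n^2$ ordered pairs, where a pair $(s,s)$ has the empty path. The samples come from Räcke's routing, and $\delta=n^{-c}$ for a constant $c$. Thus $\Lambda=\Theta(\log n)$.

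> **Algorithm 2: Online Routing**
>
> **Input:** A sequence of distinct pairs, and an integer $L$.
>
> **Output:** One listed path for each pair.
>
> 1. Start $L$ copies of Algorithm 1, with the same samples and separate states.
> 2. For each arriving pair $i$:
>    - Offer $i$ to copies $1,2,\dots,L$ in turn, until one accepts it and outputs $w_i$.
>    - If all copies reject $i$, set $w_i=v_{i,1}$.
>    - Round $w_i$ to a path using Lemma 2.3.

*Proof of Theorem 1.2.* Set
$$\kappa=(N\Lambda^3)^{1/(\alpha+1)},\quad K=3e^3\kappa,\quad\beta=\frac\alpha{4\ln K},\quad\eta=\frac1N,\quad Q=\Big\lceil\frac{3\kappa}{\Lambda^2}+\frac\Lambda\alpha\Big\rceil,$$
and let $L=\lceil(Q+1)\ln(2N)\rceil$. Since $\log_2(4N)\le3\Lambda$, the second part of Lemma 2.5 lets us take $p=3\Lambda e^{-2\alpha}\kappa^{-\alpha}$. Then $Np=3e^{-2\alpha}\kappa/\Lambda^2$, so $eNp/Q\le e^{-\alpha}$ and
$$(eNp/Q)^Q\le e^{-\Lambda}\le\delta/(2N).$$
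Assume the conclusion of Lemma 2.6. It covers all sequences, so it applies to every copy of the filter.

If a copy receives $T$ items and rejects $T'$, then $T'\le Q(T-T'+1)-1$. Equivalently,
$$T'-(Q-1)\le\frac Q{Q+1}\big(T-(Q-1)\big).$$
By the choice of $L$, at most $Q-1$ items are rejected by all copies. Let $D$ be the set of requests so far. Summing Lemma 2.4 over the copies gives
$$\sum_{i\in D}w_i\le K\sum_{i\in D}r_i+\frac{L\ln m}\beta+Q.$$

To bound the additive terms, put $z=1+\Lambda/\alpha$. We have $\ln K=O(z)$, $(\ln m)/\beta=O(z^2)$, $L=O(Q\Lambda)$ and $Q=O(\kappa/\Lambda^2+z)$. So the additive terms are $O(\kappa z^2/\Lambda+\Lambda z^3)$. Now $z=O(\Lambda)$, and $z^3=O(\kappa)$ because $\ln\kappa=\Omega(\Lambda/\alpha)$. Hence they are $O(\kappa\Lambda)$.

By Fact 2.1 and Lemma 2.3, the congestion is $O(\kappa\log n)\cdot(opt(d)+1)$. A nonzero integral demand has $opt_{\mathbb Z}(d)\ge\max\{1,opt(d)\}$, and $\kappa\log n=O\big(F(\log n)^{3/(\alpha+1)}\big)$. $\square$

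For $\alpha\ge\ln\ln n$ the factor $(\log n)^{3/(\alpha+1)}$ is a constant. For smaller $\alpha$ we remove it offline by a direct union bound.

**Lemma 2.7.** *Let $K\ge8$ and $\nu=N(8/K)^\alpha$. With probability at least $1-\delta$, every $\ell\in\Delta$ satisfies $\sum_ig_i(\ell)=O(1+\nu+\Lambda^2\ln(4\alpha))$.*

*Proof.* For $x\in E^k$, call item $i$ *$x$-heavy* if $x(v_{i,a})>(K/8)\,x(r_i)$ for all $a$. By Markov's inequality this has probability at most $(8/K)^\alpha$, independently over the items. The number $H(x)$ of $x$-heavy items therefore satisfies $\mathrm E[e^{H(x)}]\le e^{2\nu}$, and so $\Pr[H(x)\ge2\nu+k\Lambda]\le e^{-k\Lambda}$. Since $\sum_{k\ge1}m^ke^{-k\Lambda}\le\delta$, we may assume that $H(x)\le2\nu+k\Lambda$ for all $k$ and all $x\in E^k$.

Fix $\ell\in\Delta$ and $\theta\in(0,1]$. Let $k=\lceil8\ln(4\alpha)/\theta\rceil$ and draw $x\sim\ell^k$. Consider an item with $g_i(\ell)\ge\theta$. Each $x(v_{i,a})$ is binomial with mean at least $\max\{8\ln(4\alpha),Kk\langle\ell,r_i\rangle\}$. By the Chernoff bound, all $\alpha$ of them exceed half their means with probability at least $3/4$. Also, $x(r_i)\le4k\langle\ell,r_i\rangle$ with probability at least $3/4$. So $i$ is $x$-heavy with probability at least $1/2$.

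It follows that at most $4\nu+2k\Lambda$ items have $g_i(\ell)\ge\theta$. Integrating this bound over $\theta\in[1/N,1]$ proves the lemma, since the range $\theta<1/N$ contributes at most $1$. $\square$

*Proof of the upper bound of Theorem 1.1.* For $\alpha\ge\ln\ln n$, use Theorem 1.2. Otherwise take $K=8N^{1/(\alpha+1)}$. Then $\nu=K/8$ and $\Lambda^2\ln(4\alpha)=O(K)$. By Lemmas 2.7 and 2.2 and Fact 2.1, every $\{0,1\}$-demand has a fractional routing on the sample with congestion $O(K\log n)\,opt(d)+O(K)$. Lemma 2.3 makes it integral. $\square$

## 3 General Packing Problems

Algorithm 2 pays the additive term of Lemma 2.4 once for each copy of the filter. Offline, one copy suffices, because the analysis may choose the order of the items.

*Proof of Theorem 1.3.* Set $K=1+\epsilon$, $\beta=\epsilon\alpha/16$ and $\eta=1/(N\beta)$. By assumption $\beta\ge\ln(3N/\delta)\ge1$. We have $\alpha\ln K\ge8\beta$ and $2K\beta\le4\beta$. So the bound in the first part of Lemma 2.5 is at most
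$$\log_2(4N\beta)\,e^{-4\beta}\le4Ne^{-3\beta}=:p.$$
Then $eNp\le4e\delta^3/(27N)\le\delta/(2N)$, and Lemma 2.6 applies with $Q=1$. Thus, with probability at least $1-\delta$, the filter accepts at least half of every sequence of distinct items. Assume that this holds.

Fix $\ell\in\Delta$. Run Algorithm 1 on the items with $g_i(\ell)>0$, in nonincreasing order of $g_i(\ell)$, and let $S$ be the set of accepted items. For each $\theta\ge0$, the items with $g_i(\ell)>\theta$ form a prefix of the input, so at least half of them lie in $S$. Integrating over $\theta$ and applying Lemma 2.4,
$$\sum_ig_i(\ell)\le2\sum_{i\in S}g_i(\ell)\le2\sum_{i\in S}\langle\ell,w_i-Kr_i\rangle\le\frac{2(\ln m+1)}\beta=\frac{32(1+\ln m)}{\epsilon\alpha}.$$
The second inequality holds because $w_i$ is a convex combination of the samples of $i$. Lemma 2.2 completes the proof. $\square$

## 4 Applications

In this section we prove Theorem 1.4. We use the fact that $d(s,t)\le\mathrm{cut}(s,t)\cdot opt(d)$ for every demand and every pair. We take $\delta=n^{-c}$ and $N=n^2m$, adding items with the zero vector if needed.

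### 4.1 Arbitrary Demands

Some dependence on the cut is necessary here. A $\rho$-competitive fractional system needs at least $\mathrm{cut}(s,t)/\rho$ paths just to serve the single pair $(s,t)$ [17].

*Proof of the first part of Theorem 1.4.* Let $\alpha=\lceil16\ln(3N/\delta)\rceil$. Represent the pair $(s,t)$ by $\lceil\mathrm{cut}(s,t)/\alpha\rceil$ items, each with $\alpha$ independent paths. This uses at most $\mathrm{cut}(s,t)+\alpha$ paths.

Given $d$, divide $d(s,t)$ equally among these items, so that each receives at most $\alpha\cdot opt(d)$. Apply Theorem 1.3 with $\epsilon=1$ to the demand divided by $\alpha\cdot opt(d)$. Scaling back gives a fractional routing with congestion at most
$$2\,cong(R,d)+32(1+\ln m)\,opt(d)=O(\log n)\,opt(d).$$
If $d$ is integral, regard it as a list of unit requests, each split in the proportions of its pair, and apply Lemma 2.3. $\square$

### 4.2 Preserving an Oblivious Routing

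With more paths, the additive term becomes negligible.

*Proof of the second part of Theorem 1.4.* Represent $(s,t)$ by $\mathrm{cut}(s,t)$ items, so that each receives demand at most $opt(d)$. Apply Theorem 1.3 with $\epsilon/2$ in place of $\epsilon$, and with $\alpha=C\epsilon^{-2}\log n$ for a large constant $C$. After scaling, the additive term is at most $(\epsilon/2)\,opt(d)\le(\epsilon/2)\,cong(R,d)$. $\square$

### 4.3 Hypercubes

The routing of Valiant and Brebner [16] sends each request through a uniformly random intermediate vertex. On a permutation, it puts expected load $O(1)$ on every edge.

*Proof of the third part of Theorem 1.4.* Apply Theorem 1.3 to this routing, with one item per pair, $\epsilon=1$ and $\alpha=\lceil16\ln(3N/\delta)\rceil$. Both terms of the bound are $O(1)$. $\square$

## 5 Lower Bounds

In this section we prove Theorem 1.5 and the lower bound of Theorem 1.1. Each demand that we construct can be routed on edge-disjoint paths, so it suffices to bound its congestion on the given path system. Graphs with fewer than $n$ vertices are padded with pendant vertices.

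### 5.1 A Single Bottleneck

The first bound is a pigeonhole argument, like the lower bound of [17]. The exponent improves because the demand need not be a permutation.

*Proof of the first part of Theorem 1.5.* Let $h=\lfloor n/4\rfloor$, $z=\lfloor h^{2/(\alpha+1)}/e^2\rfloor$ and $k=\alpha z$. If $z=0$, then $y=O(1)$ and there is nothing to prove. Otherwise $z=\Omega(y)$ and $\alpha+1\le\ln h$. Also $k\le h$: this is clear for $\alpha=1$, and for $\alpha\ge2$ we have $k\le h^{2/3}(\ln h)/e^2\le h$.

Take $k$ disjoint edges $u_ju_j'$, called *bridges*. Join a set $U$ of $h$ new vertices to all $u_j$, and another set $U'$ of $h$ new vertices to all $u_j'$. Any $k$ pairs in $U\times U'$ can be routed on edge-disjoint paths, using one bridge each.

Given an $\alpha$-sparse system, assign to each pair in $U\times U'$ a set of $\alpha$ bridges that meets all its paths. Since
$$k\binom k\alpha\le\alpha e^\alpha z^{\alpha+1}\le h^2,$$
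some $k$ pairs are assigned the same set. Requesting these pairs forces congestion at least $k/\alpha=z$. $\square$

### 5.2 Nested Blocks

The remaining bounds use a family of series-parallel graphs, as does the lower bound of [7]. Fix integers $M\ge2$ and $b,J\ge1$. A *block* of level $0$ is an edge. A block of level $j\ge1$ has two terminals joined by $M$ parallel *branches*. Each branch is a chain of $2b$ blocks of level $j-1$. We work in one block of level $J$, which has $(2bM)^J$ edges. A branch of a level-$j$ block contains $M^{j-1}$ edge-disjoint paths between its ends.

Every block of positive level *selects* exactly $q$ of its branches at random, independently of the other blocks. Each branch is selected with probability at least $\pi$, where $b\pi\ge1$. A block is *hot* if all branches containing it are selected. A branch of a hot block is *hot* if it is selected, and *cold* otherwise. There are exactly $(2bq)^{J-j}$ hot blocks of level $j$, and in particular $(2bq)^J$ hot edges. The cold branches are pairwise edge-disjoint.

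A path *crosses* a block if it runs inside the block from one terminal to the other.

**Lemma 5.1.** *Fix a simple path and $b$ blocks of level $i$ that it crosses. Condition on any selections made outside these blocks under which they are hot. The number of hot edges of the path inside these blocks has expectation at least $b(2b\pi)^i$. It is less than $\frac b2(2b\pi)^i$ with probability at most $\exp(-b\pi/16)$.*

*Proof.* In every block of positive level that it crosses, the path uses one branch. The events that these branches are selected are independent, and the count is increasing in them. So we may assume that each has probability exactly $\pi$.

Let $Y_i$ be the count for one block of level $i$, divided by $(2b\pi)^i$. Then $Y_0=1$. Moreover, $Y_i$ is a Bernoulli($\pi$) variable times a sum of $2b$ independent copies of $Y_{i-1}$, divided by $2b\pi$. By induction, $\mathrm E[Y_i]=1$ and
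$$\mathrm E[Y_i^2]\le\frac{\mathrm E[Y_{i-1}^2]}{2b\pi}+\frac1\pi\le\frac2\pi.$$
Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we get $\mathrm E[e^{-\theta Y_i}]\le\exp(-\theta+\theta^2/\pi)$ for $\theta\ge0$. Take $\theta=\pi/4$. By Markov's inequality, a sum of $b$ independent copies of $Y_i$ is below $b/2$ with probability at most $\exp\big(b(-\theta/2+\theta^2/\pi)\big)=\exp(-b\pi/16)$. $\square$

Given a path system, let the *cost* of a pair be the least number of hot edges on any of its paths. The congestion of any routing on the system is at least the total cost of the requested pairs divided by $(2bq)^J$. It therefore suffices to bound the expected total cost from below.

*Proof of the second part of Theorem 1.5.* Take $M=2$, $q=1$, $\pi=1/2$ and $b=\lceil32\ln(2\alpha)\rceil$, with uniform selections. For each branch of a block of level $j\ge2$, create $2^{j-2}$ pairs of new leaves. In each pair, one leaf is attached to the first vertex of the branch and the other to its midpoint. The graph has at most $3(4b)^J$ vertices, so we can take $J=\Theta(\log n/\log\log(16\alpha))$ with $J\ge2$.

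Request all pairs of all hot branches. The pairs of a hot branch can be routed on edge-disjoint paths through the cold branches of its first $b$ blocks. Different hot branches use different cold branches, so the optimum is $1$.

A simple path for one of these pairs reaches the midpoint from one of the two ends of the branch. It therefore crosses $b$ blocks of level $j-1$ in that branch. Condition on the branch being hot. By Lemma 5.1 and a union bound over the $\alpha$ paths, the pair has cost at least $b^j/2$ with probability at least $1/2$. The expected total cost is thus at least
$$\sum_{j=2}^J(2b)^{J-j}\cdot2^{j-2}\cdot\frac{b^j}4=\frac{J-1}{16}(2b)^J.$$
Hence some outcome forces congestion at least $(J-1)/16$. $\square$

*Proof of the fourth part of Theorem 1.5.* Use the same graph and demand with $b=2$, so that $J=\Theta(\log n)$. Present the requests in order of decreasing level. The path chosen for a request of level $j$ is independent of the selections at levels below $j$. By Lemma 5.1 it contains at least $b^j$ hot edges in expectation. So the expected average load of the hot edges is at least $(J-1)/4$, even for a randomized algorithm. $\square$

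### 5.3 A Bottleneck at Every Level

We now combine the two constructions, so that every level gains a factor $\Omega(y)$. The selections will depend on the path system. To keep every branch likely to be selected, we plant the branches of one random pair inside an otherwise random set. This is the planting trick, as used for example in [2, 5].

*Proof of the third part of Theorem 1.5.* Let $K=\lfloor y/200\rfloor\ge2$ and $J=\lfloor\alpha/(3\ln(\alpha y))\rfloor$. If $J=0$, the claim follows from the first part. Otherwise set
$$q=2\alpha J,\qquad M=Kq,\qquad\pi=\frac{q-\alpha}M,\qquad b=\Big\lceil\frac{16\ln(2\alpha)}\pi\Big\rceil.$$
Then $1/(2K)\le\pi\le1/K$, $b\le33K\alpha$ and $M\le2K\alpha^2$. So $2bM\le(\alpha y)^3$, and the number of edges $S=(2bM)^J$ is at most $e^\alpha$.

Let $h=\lfloor n/(5S)\rfloor$ and $c_j=M^j/2$. Since $n=y^{(\alpha+1)/2}\ge e^{3\alpha+3}$, we have $h\ge S$ and $h\ge n/(10S)$. Using $2K\le y/100$ and $S^3\le100^\alpha$,
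$$h^2\pi^\alpha\ge\frac{y^{\alpha+1}}{100S^2(y/100)^\alpha}\ge S\ge2c_j\qquad\text{for all }j\le J.\tag{3}$$

*The graph.* For each block of level $j\ge1$ and each of its two terminals, add $c_j$ new *connectors* adjacent to that terminal. Also add $h$ new *endpoints* adjacent to all these connectors. The *pairs of the block* are the $h^2$ pairs that consist of an endpoint at its first terminal and an endpoint at its second. There are at most $S$ such blocks, so the number of vertices is at most $S+1+S(2h+S)\le5Sh\le n$. Each added gadget meets the rest of the graph in one vertex, so it cannot be used by a simple path whose ends are both outside it.

*The selections.* Fix an $\alpha$-sparse system. For a pair $\sigma$ of a level-$j$ block, let $A(\sigma)$ be a set of exactly $\alpha$ branches of that block that includes all those used by the paths of $\sigma$. The block draws one of its pairs $\sigma$ uniformly, and then selects a uniformly random set $I\supseteq A(\sigma)$ of $q$ branches. Each branch is selected with probability at least $(q-\alpha)/(M-\alpha)\ge\pi$.

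Let $D(I)$ be the number of pairs $\sigma'$ of the block with $A(\sigma')\subseteq I$. A given set $I$ is selected with probability $D(I)\big/\big(h^2\binom{M-\alpha}{q-\alpha}\big)$. Since $\binom{M-\alpha}{q-\alpha}\ge\pi^\alpha\binom Mq$, inequality (3) gives
$$\Pr[D(I)<c_j]\le\frac{c_j\binom Mq}{h^2\binom{M-\alpha}{q-\alpha}}\le\frac{c_j}{h^2\pi^\alpha}\le\frac12.$$

*The demand.* For each hot block of level $j\ge1$ with $D(I)\ge c_j$, request the first $c_j$ pairs with $A(\sigma')\subseteq I$, in some fixed order. The cold branches of the block contain $(M-q)M^{j-1}\ge c_j$ edge-disjoint paths between its terminals. Giving each pair its own connectors, we can route the whole demand on edge-disjoint paths.

*The cost.* Condition on the selections of a hot level-$j$ block $X$ and of the blocks that contain it. Consider a listed path of a requested pair of $X$. It joins the two terminals of $X$ in one of two ways.

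- It runs inside $X$. Then it uses a selected branch, and crosses $2b$ hot blocks of level $j-1$.
- It runs outside $X$. Then it must leave the branch containing $X$ through one end and return through the other. So it crosses the other $2b-1\ge b$ blocks of that branch, which are hot and have level $j$.

We have not conditioned on any selection inside the crossed blocks, and $2b\pi\ge1$. By Lemma 5.1, in either case the path has at least $\frac b2(2b\pi)^{j-1}$ hot edges, except with probability $1/(2\alpha)$. So each requested pair has at least this cost with probability at least $1/2$. The expected total cost is at least
$$\sum_{j=1}^J(2bq)^{J-j}\cdot\frac12\cdot\frac{M^j}2\cdot\frac12\cdot\frac b2(2b\pi)^{j-1}=\frac{(2bq)^J}{32\pi}\sum_{j=1}^J\Big(1-\frac1{2J}\Big)^j\ge\frac{KJ}{64}(2bq)^J.$$
Hence some outcome forces congestion at least $KJ/64=\Omega(\alpha y/\log(\alpha y))$. $\square$

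*Proof of the lower bound of Theorem 1.1.* If $y<e^6$, then $F=\Theta(\log n)$, and the second part of Theorem 1.5 gives $\Omega(F/\log F)$. If $y\ge e^6$, then $\alpha+1=2\ln n/\ln y$ implies $\ln n/\ln y\le\alpha\le\ln n$. The third part then gives
$$\rho(n,\alpha)=\Omega\Big(\frac{F}{\ln y\cdot\ln F}\Big)=\Omega\Big(\frac F{\ln^2F}\Big).\tag{4}$$
$\square$

*Proof of the last statement of Theorem 1.5.* The bound for $O(\log n)$ paths is a special case of the second part. Now suppose $\rho(n,\alpha)=O(\log n)$. If $y<e^6$, then $\alpha=\Omega(\log n)$. Otherwise the first part gives $y=O(\log n)$, so $\ln F=O(\log\log n)$. The first bound in (4) then gives $y/\ln y=O(\log\log n)$. Thus $\ln y=O(\log\log\log n)$, and $\alpha\ge\ln n/\ln y=\Omega(\log n/\log\log\log n)$. $\square$
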